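\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Hodge-Riemann relations, top Chern classes and a convex function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lin's hard Lefschetz theorems and Hodge-Riemann relations for top Chern classes of ample vector bundles. It applies to any number of K\"ahler twisted bundles on a compact K\"ahler manifold. From Hodge theory we use only the classical results for a single K\"ahler class. The main step shows that a rational function of one real variable is convex and bounded at infinity.
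\end{abstract}

\tableofcontents

\section{Introduction}
Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n$, and
\[\eps_{p,q}=(-1)^q\sqrt{-1}^{(p+q)^2}.\]
For a K\"ahler class $w$ and $p+q+j=n$, the classical Hodge-Riemann relation is the inequality
\begin{align}\label{classical}
\eps_{p,q}\int_Xa\bar aw^j>0\qquad(0\neq a\in H^{p,q}(X),\ aw^{j+1}=0).
\end{align}
It contains the hard Lefschetz theorem, that $w^j$ maps $H^{p,q}(X)$ isomorphically onto $H^{n-q,n-p}(X)$; see \cite[Chapter 6]{V}.

The class $w^j$ can be replaced by other positive classes. After work of Gromov \cite{G} and Timorin \cite{T}, Dinh and Nguyen \cite{DN} treated products of distinct K\"ahler classes. Bloch and Gieseker \cite{BG} proved hard Lefschetz for the top Chern class of an ample vector bundle, and this direction was pursued in \cite{RT}\cite{LuZ}. Lin \cite{Lin} proved both properties for a product of top Chern classes of ample $\R$-twisted bundles on a projective manifold (Theorems 1.1 and 1.5 there; see also \cite[Theorem 5.1]{LuZ}), and for one top Chern class times a product of K\"ahler classes (Theorems 1.2 and 8.1).

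Our purpose is to give an elementary proof of these results. We prove their common generalization, which was formulated as \cite[Conjecture 8.1]{Lin}. The terminology is recalled in section \ref{notations}.

\begin{theorem}\label{main}
Let $E_1,\cdots,E_k$ be K\"ahler twisted vector bundles on $X$ of ranks $e_1,\cdots,e_k$, and put $v=c_{e_1}(E_1)\cdots c_{e_k}(E_k)$. Suppose that $p+q+e_1+\cdots+e_k=n$.
\begin{itemize}
\item[(1)] (Hard Lefschetz) The map $-\wedge v:H^{p,q}(X)\rightarrow H^{n-q,n-p}(X)$ is an isomorphism.
\item[(2)] (Hodge-Riemann relation) If $w$ is a K\"ahler class and $0\neq a\in H^{p,q}(X)$ satisfies $avw=0$, then $\eps_{p,q}\int_Xa\bar av>0$.
\end{itemize}
\end{theorem}

Ample $\R$-twisted bundles are K\"ahler, and a K\"ahler class is the first Chern class of a K\"ahler twisted line bundle. So theorem \ref{main} contains the four theorems of Lin just cited, and the theorem of Dinh-Nguyen. We deduce it from a statement on nef bundles. That statement is better suited to induction, because nefness survives pullback.

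\begin{theorem}\label{nef}
Let $E_1,\cdots,E_k$ be nef twisted vector bundles on $X$ of ranks $e_1,\cdots,e_k$, put $v=c_{e_1}(E_1)\cdots c_{e_k}(E_k)$, and let $w$ be a K\"ahler class. Suppose that $p+q+j+e_1+\cdots+e_k=n$ with $j\geq0$. If $a\in H^{p,q}(X)$ satisfies $avw^{j+1}=0$ and $av\neq0$, then
\[\eps_{p,q}\int_Xa\bar avw^j>0.\]
\end{theorem}

For line bundles, theorem \ref{nef} is an instance of the descent lemma of Cattani-Kaplan-Schmid \cite[1.16]{CKS} and Kashiwara-Kawai \cite[Theorem 2.1.5]{KK}, which comes from the theory of degenerating Hodge structures. Cattani \cite{C} derived the theorem of Dinh-Nguyen from that lemma. The same theory underlies the work of Larson and Stapledon \cite{LS} on Schur classes and Hu's treatment \cite{H} of products of nef classes.

The closest recent work is that of Li and Zheng \cite{LiZ}. They prove Hodge-Riemann relations for products of top Chern classes of nef twisted bundles on compact K\"ahler manifolds under a Hall-Rado type condition, and their Corollary 5.3 already generalizes the theorems of Lin and of Dinh-Nguyen. We have seen only excerpts of \cite{LiZ}, and we claim no priority for either statement above.

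Our contribution is the proof. It derives both theorems from (\ref{classical}) and the standard facts on projective bundles, by linear algebra and calculus in one variable. The branched coverings, rational approximation, mixed harmonic forms and local estimates of \cite{Lin} are not needed. Nor do we quote the theorem of Dinh-Nguyen, the descent lemma, or any purity or decomposition theorem.

\subsection{Outline}
Let $w$ be a K\"ahler class, $\xi$ a nef class, and $y$ a class of degree $n+j$ with $\xi y=0$. Consider, with the Hodge-Riemann sign, the function
\[F_y(s)=\pm\int_X\big((w+s\xi)^{-j}y\big)\cdot\bar y\qquad(s>0).\]
In section \ref{function} we write $F_y''$ as a positive combination of the squared norms of two primitive classes, so $F_y$ is convex. The Cauchy-Schwarz inequality then shows that $F_y$ is bounded at infinity. Hence $F_y$ is nonincreasing.

In section \ref{proof nef} we apply this on the projective bundle of a nef bundle, with $\xi$ the tautological class. For a suitable $y$, the number $-F_y'(0)$ is a positive multiple of the quantity in theorem \ref{nef}. Section \ref{proof main} deduces theorem \ref{main}.

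Several ingredients are borrowed. Dividing by an annihilator is the point of view of \cite{CKS}\cite{KK}\cite{C}. The factorization (\ref{gamma}) of the top Chern class is due to Bloch and Gieseker, and section \ref{proof main} is their argument in the form used in \cite[Section 8]{Lin}. Rescaling a projective bundle ring until it becomes a product is a standard device; see \cite{LP}\cite{LS} for the Hodge theory of such rings. The convexity of $F_y$ is an elementary analogue of the curvature properties of Hodge metrics used in \cite{S}. When $y$ is the class of a point, $F_y$ is the reciprocal of $\int_X(w+s\xi)^n$, and our computation is the familiar one behind the Khovanskii-Teissier inequalities.

\subsection{Notations}\label{notations}
A real $(1,1)$-class is \emph{nef} if it lies in the closure of the K\"ahler cone. A \emph{twisted vector bundle} $E=E_0\left<\delta\right>$ consists of a holomorphic vector bundle $E_0$ of rank $e\geq1$ and a class $\delta\in H^{1,1}(X,\R)$. Its Chern classes are obtained by adding $\delta$ to each Chern root of $E_0$. We write $\pi:\P(E)\rightarrow X$ for the bundle of one-dimensional quotients of $E_0$, and
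\[\xi=c_1(\O_{\P(E_0)}(1))+\pi^*\delta.\]
We call $E$ \emph{K\"ahler}, resp.\ \emph{nef}, if $\xi$ is so. Pullbacks of cohomology classes are usually left implicit.

Nef classes, and hence nef twisted bundles, remain nef under pullback by holomorphic maps of compact K\"ahler manifolds. If $E$ is nef and $w$ is K\"ahler on $X$, then $w+s\xi$ is K\"ahler on $\P(E)$ for every $s>0$. For small $s$ this holds because $\xi$ has a representative that is positive along the fibres, and increasing $s$ adds a nef class.

\section{Preliminaries on polarizations}
For $v\in H^{r,r}(X,\R)$ put
\[R=H_v(X)=H^*(X,\C)/\{a:av=0\},\qquad\int_Ra=\int_Xav.\]
This ring, possibly zero, inherits the bigrading and complex conjugation. We call $m=n-r$ its \emph{formal dimension}. By Poincar\'e duality on $X$, the pairing $\int_Rab$ is perfect. Together with conjugation this gives $\dim R^{p,q}=\dim R^{m-q,m-p}$ for all integers $p,q$.

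Let $w\in H^{1,1}(X,\R)$ and $p+q+j=m$ with $j\geq0$. On $R^{p,q}$ we have the Hermitian form
\[\left<a,b\right>=\eps_{p,q}\int_Ra\bar bw^j,\qquad Q(a)=\left<a,a\right>.\]
A class $a\in R^{p,q}$ is \emph{primitive} if $w^{j+1}a=0$. Since $\eps_{p+1,q+1}=-\eps_{p,q}$, for primitive $a\in R^{p,q}$ and any $b\in R^{p-1,q-1}$ we have
\begin{align}\label{orthogonal}
\left<a,wb\right>=0,\qquad Q(a+wb)=Q(a)-Q(b).
\end{align}

\begin{definition}
The class $w$ \emph{polarizes} $R$ if $Q(a)>0$ for every nonzero primitive $a\in R^{p,q}$ and all $p+q\leq m$.
\end{definition}

Thus theorem \ref{nef} says that every K\"ahler class polarizes $H_v(X)$. If $w$ polarizes $R$, then
\begin{align}\label{HL}
w^j:R^{p,q}\xrightarrow{\ \cong\ }R^{p+j,q+j}\qquad(p+q+j=m,\ j\geq0).
\end{align}
Indeed, a class in the kernel is primitive with $Q=0$, and the two spaces have the same dimension.

\medskip
\textbf{Projective bundles}

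Let $A=H_u(X)$ have formal dimension $m$, and let $E$ be a twisted bundle of rank $e$ with Chern classes $c_i$. The ring $B=H_u(\P(E))$ has formal dimension $m+e-1$. As $H^*(\P(E))$ is free over $H^*(X)$ with basis $1,\xi,\cdots,\xi^{e-1}$, we have
\begin{align}\label{bundle}
B=\bigoplus_{i=0}^{e-1}A\xi^i=A[\xi]\big/\big(\xi^e-c_1\xi^{e-1}+\cdots+(-1)^ec_e\big).
\end{align}
Put $\gamma=c_{e-1}-c_{e-2}\xi+\cdots+(-1)^{e-1}\xi^{e-1}$. The relation in (\ref{bundle}) and integration along the fibres give
\begin{align}\label{gamma}
\xi\gamma=c_e,\qquad\int_Bx\gamma=(-1)^{e-1}\int_Ax\quad(x\in A).
\end{align}

\section{The function $F_y$}\label{function}
Let $R=H_v(X)$ have formal dimension $m$. Let $w,\xi$ be real $(1,1)$-classes such that $w_s=w+s\xi$ polarizes $R$ for all $s>0$. Suppose that
\[y\in R^{p+j,q+j},\qquad\xi y=0,\qquad p+q+j=m,\qquad j\geq1.\]
By (\ref{HL}) there is a unique $b=b(s)\in R^{p,q}$ with $w_s^jb=y$. Define
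\[F_y(s)=\eps_{p,q}\int_Rb\bar y=Q(b).\]
In this section $Q$, $\left<-,-\right>$ and primitivity refer to $w_s$, and a prime denotes $d/ds$. By Cramer's rule, $b$ and $F_y$ are rational functions of $s$.

\begin{lemma}\label{convex}
The function $F_y$ is convex and nonincreasing on $(0,\infty)$. If it is constant, then $\xi b(s)=0$ for all $s>0$.
\end{lemma}
\begin{proof}
\textbf{Step 1: convexity.} Differentiating $w_s^jb=y$ gives
\begin{align}\label{z}
w_s^{j-1}z=0,\qquad\text{where }z=w_sb'+j\xi b.
\end{align}
So $z\in R^{p+1,q+1}$ is primitive if $j\geq2$, and zero if $j=1$. Multiplying (\ref{z}) by $w_s$ gives $w_s^{j+1}b'=-j\xi y=0$, so $b'$ is primitive as well. By (\ref{z}),
\[F_y'=\left<b',b\right>=-j\eps_{p,q}\int_Rb\bar b\,\xi w_s^{j-1}.\]
Differentiate the last expression and use (\ref{z}) again:
\begin{align}\label{second derivative}
F_y''=2Q(b')+j(j-1)Q(\xi b)=\frac{j+1}{j}Q(b')+\frac{j-1}{j}Q(z).
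\end{align}
For $j=1$ the terms with the factor $j-1$ are absent. For $j\geq2$ the second equality is (\ref{orthogonal}) applied to $j\xi b=z-w_sb'$. It follows that $F_y''\geq Q(b')\geq0$. If $F_y$ is constant, then (\ref{second derivative}) forces $b'=0$ and $z=0$, whence $\xi b=0$.

\textbf{Step 2: $F_y$ is bounded as $s\rightarrow\infty$.} We use descending induction on $j$. For $j>m$ we have $R^{p,q}=0$ and $F_y=0$.

The class $w_sy=wy$ does not depend on $s$ and is killed by $\xi$. So $F_{wy}$ is defined, with $(p-1,q-1,j+2)$ in place of $(p,q,j)$, and it is bounded at infinity by induction. Let $b_1\in R^{p-1,q-1}$ solve $w_s^{j+2}b_1=wy$. Then $b_0=b-w_sb_1$ is primitive, and (\ref{orthogonal}) gives
\[Q(b_0)=Q(b)+Q(b_1)=F_y+F_{wy},\qquad F_y'=\left<b',b\right>=\left<b',b_0\right>.\]
The form $Q$ is positive definite on primitive classes, so by Cauchy-Schwarz
\begin{align}\label{CS}
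(F_y')^2\leq Q(b')Q(b_0)\leq F_y''\cdot(F_y+F_{wy}).
\end{align}
If the real rational function $F_y$ were unbounded at infinity, its Laurent expansion there would begin with $\kappa s^d$, where $\kappa\neq0$ and $d\geq1$. Dividing (\ref{CS}) by $s^{2d-2}$ and letting $s\rightarrow\infty$ would give $\kappa^2d^2\leq\kappa^2d(d-1)$, which is false.

Finally, a convex function that is bounded as $s\rightarrow\infty$ is nonincreasing.
\end{proof}

\section{Proof of theorem \ref{nef}}\label{proof nef}
We use induction on $k$, for all $X$ at once. The case $k=0$ is (\ref{classical}). For $k\geq1$ put
\[E=E_k,\qquad e=e_k,\qquad c_i=c_i(E),\qquad u=c_{e_1}(E_1)\cdots c_{e_{k-1}}(E_{k-1}).\]
Let $A=H_u(X)$, of formal dimension $m$, and $B=H_u(\P(E))$. The bundles $E_1,\cdots,E_{k-1}$ pull back to nef bundles on $\P(E)$ and on $X\times\P^{e-1}$. So the induction hypothesis gives:
\begin{itemize}
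\item[(i)] $w_s=w+s\xi$ polarizes $B$ for all $s>0$;
\item[(ii)] $w+t$ polarizes $H_u(X\times\P^{e-1})=A[t]/(t^e)$, where $t$ is the hyperplane class.
\end{itemize}

Write the exponent in the theorem as $j-1$, with $j\geq1$. We are given $a\in A^{p,q}$ with $p+q+j-1+e=m$ and $w^jc_ea=0$. Put
\[I=\eps_{p,q}\int_Aa\bar a\,c_ew^{j-1}\in\R.\]
We must show that $I\leq0$ implies $c_ea=0$ in $A$.

Take $y=w^j\gamma a\in B$. Then $\xi y=w^jc_ea=0$ by (\ref{gamma}), and
\[(p+e-1)+(q+e-1)+j=m+e-1\]
is the formal dimension of $B$. By (i), lemma \ref{convex} applies to $y$, with $b(s)\in B^{p+e-1,q+e-1}$. We compute the slope of $F_y$ at $s=0$.

For $s>0$ write $b(s)=\gamma a-s\eta(s)$ and $t=s\xi$. The equation $w_s^jb=y$ reads $sw_s^j\eta=(w_s^j-w^j)\gamma a$. Since $\xi\gamma=c_e$, this is
\begin{align}\label{system}
(w+t)^j\eta=c_ea\sum_{i=0}^{j-1}(w+t)^iw^{j-1-i}.
\end{align}
Expand $\eta=\sum_{i=0}^{e-1}\eta_i(s)t^i$ with $\eta_i(s)\in A^{p+e-1-i,q+e-1-i}$, and reduce both sides of (\ref{system}) by the relation
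\begin{align}\label{rescaled}
t^e=sc_1t^{e-1}-s^2c_2t^{e-2}+\cdots+(-1)^{e-1}s^ec_e.
\end{align}
We obtain a square linear system for the $\eta_i$, whose matrix and right-hand side are polynomial in $s$. At $s=0$ it is the equation (\ref{system}) in $A[t]/(t^e)$, and its matrix is invertible by (ii) and (\ref{HL}). Hence the $\eta_i(s)$ extend continuously to $s=0$, where they solve that equation. Comparing coefficients of $t^0$ there gives
\[w^j\eta_0(0)=jc_eaw^{j-1}.\]

Since $t\bar y=0$, only $\eta_0$ contributes to $\int_B\eta\bar y$. Using (\ref{gamma}) and $\eps_{p+e-1,q+e-1}=(-1)^{e-1}\eps_{p,q}$, we find
\[F_y(s)=C-s\,\eps_{p,q}\int_A\eta_0(s)\bar aw^j=C-jIs+o(s)\qquad(s\rightarrow0^+),\]
where $C=\eps_{p+e-1,q+e-1}\int_B\gamma a\bar y$ does not depend on $s$. So $F_y$ extends to a convex nonincreasing function on $[0,\infty)$ with right derivative $-jI$ at $0$.

Suppose that $I\leq0$. Then $F_y$ is constant, and lemma \ref{convex} gives $0=\xi b=c_ea-t\eta$ for all $s>0$. By (\ref{rescaled}), the coefficient of $t^0$ in this identity says that
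\[c_ea=(-1)^{e-1}s^ec_e\,\eta_{e-1}(s).\]
Letting $s\rightarrow0$ we get $c_ea=0$. This proves theorem \ref{nef}.\qed

\section{Proof of theorem \ref{main}}\label{proof main}
It remains to see that a K\"ahler factor can be cancelled.

\begin{proposition}\label{cancel}
Let $u\in H^{r,r}(X,\R)$ be a product, possibly empty, of top Chern classes of nef twisted bundles, and let $E$ be a K\"ahler twisted bundle of rank $e$. If $a\in H^{p,q}(X)$ with $p+q+r+e\leq n$ satisfies $auc_e(E)=0$, then $au=0$.
\end{proposition}
\begin{proof}
By theorem \ref{nef}, the K\"ahler class $\xi$ polarizes $B=H_u(\P(E))$. By (\ref{HL}), multiplication by $\xi$ is then injective in degrees below the formal dimension $n-r+e-1$. The class $\gamma a$ has degree $p+q+2e-2\leq n-r+e-2$, and $\xi\gamma a=c_e(E)a=0$ in $B$. So $\gamma a=0$ in $B$. Its coefficient of $\xi^{e-1}$ in (\ref{bundle}) is $\pm a$. Hence $a=0$ in $H_u(X)$, that is, $au=0$.
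\end{proof}

\begin{proof}(of theorem \ref{main})
Let $a\in H^{p,q}(X)$ satisfy $av=0$. Applying proposition \ref{cancel} $k$ times removes the factors of $v$ one by one and leaves $a=0$. Since $H^{p,q}(X)$ and $H^{n-q,n-p}(X)$ have the same dimension, this proves (1). In particular $a\neq0$ implies $av\neq0$, so (2) is the case $j=0$ of theorem \ref{nef}.
\end{proof}

\begin{remark}
In rank one, proposition \ref{cancel} also gives \cite[Theorem 1.3]{Lin}, for arbitrary nef classes and without the freeness hypothesis made there. Namely, if $w_1,\cdots,w_l$ are nef, $w_{l+1},\cdots,w_r$ are K\"ahler and $a\in H^{p,q}(X)$ with $p+q+r=n$, then $aw_1\cdots w_r=0$ implies $aw_1\cdots w_l=0$.

In the notation of the variant \cite[Theorem 1.4]{Lin}, the same cancellation on $Y$ shows that $acw_1\cdots w_k=0$ implies $\pi^*(aw_1\cdots w_k)\cdot b=0$. With theorem \ref{main}, this proves that variant when $\pi^*(-)\cdot b$ is injective on $H^{p+k,q+k}(X)$, as it is in the application to vector bundles. The hypothesis printed there is injectivity on $H^{p,q}(X)$, and we do not treat that version.
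\end{remark}

\begin{thebibliography}{CKS}
\bibitem[BG]{BG} S. Bloch and D. Gieseker, \emph{The positivity of the Chern classes of an ample vector bundle}, Invent. Math. 12 (1971), 112--117.
\bibitem[C]{C} E. Cattani, \emph{Mixed Lefschetz theorems and Hodge-Riemann bilinear relations}, Int. Math. Res. Not. (2008), no. 10; arXiv:0707.1352.
\bibitem[CKS]{CKS} E. Cattani, A. Kaplan and W. Schmid, \emph{$L^2$ and intersection cohomologies for a polarizable variation of Hodge structure}, Invent. Math. 87 (1987), 217--252.
\bibitem[DN]{DN} T.-C. Dinh and V.-A. Nguyen, \emph{The mixed Hodge-Riemann bilinear relations for compact K\"ahler manifolds}, Geom. Funct. Anal. 16 (2006), 838--849.
\bibitem[G]{G} M. Gromov, \emph{Convex sets and K\"ahler manifolds}, in Advances in Differential Geometry and Topology, World Scientific, 1990, 1--38.
\bibitem[H]{H} J. Hu, \emph{On the kernels of Lefschetz operators}, arXiv:2610.12091.
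\bibitem[KK]{KK} M. Kashiwara and T. Kawai, \emph{The Poincar\'e lemma for variations of polarized Hodge structure}, Publ. Res. Inst. Math. Sci. 23 (1987), 345--407.
\bibitem[LP]{LP} M. Larson and E. Partida, \emph{Hodge theory for combinatorial projective bundles}, arXiv:2604.21925.
\bibitem[LS]{LS} M. Larson and A. Stapledon, \emph{Positivity properties of Schur classes}, arXiv:2609.13025.
\bibitem[LiZ]{LiZ} E. Li and W. Zheng, \emph{Hodge--Riemann relations for nef bundles}, arXiv:2610.37650.
\bibitem[Lin]{Lin} Y. Lin, \emph{Lefschetz theorems, Hodge-Riemann relations and ample vector bundles}, arXiv:2512.13343.
\bibitem[LuZ]{LuZ} Q. Lu and W. Zheng, \emph{Hodge--Riemann polynomials}, arXiv:2506.16992.
\bibitem[RT]{RT} J. Ross and M. Toma, \emph{Hodge-Riemann bilinear relations for Schur classes of ample vector bundles}, arXiv:1905.13636.
\bibitem[S]{S} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973), 211--319.
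\bibitem[T]{T} V. A. Timorin, \emph{Mixed Hodge-Riemann bilinear relations in a linear context}, Funct. Anal. Appl. 32 (1998), 268--272.
\bibitem[V]{V} C. Voisin, \emph{Hodge Theory and Complex Algebraic Geometry I}, Cambridge University Press, 2002.
\end{thebibliography}

\end{document}
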